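# Recovering all qP–qSV parameters of a transversely isotropic medium from travel times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local and global uniqueness for the simultaneous recovery of the parameters $a_{11},a_{33},E^2$ of a smooth transversely isotropic medium with known axis, with no smallness assumption. For a large class of axes the qP wave alone suffices, and it also determines $a_{55}$ if $E^2\ne0$. The axis need not be orthogonal to a family of layers.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. The axis $n$ is a smooth unit vector field, and the parameters $a=(a_{11},a_{33},a_{55},E^2)$ are smooth near $\overline\Omega$. Put
$$d_1=a_{11}-a_{55},\quad d_3=a_{33}-a_{55},\quad B=(n\cdot\xi)^2,\quad A=|\xi|^2-B.$$
The qP $(+)$ and qSV $(-)$ Hamiltonians are
$$G_\pm=a_{55}(A+B)+\tfrac12(d_1A+d_3B\pm R),\qquad R=\sqrt{(d_1A+d_3B)^2-4E^2AB}.$$
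We assume $a_{55},d_1,d_3>0$ and $E^2<d_1d_3$, so that $G_\pm$ is analytic in $\xi\neq0$. The parameter $E^2$ may have either sign. As in [Z1], we assume $\partial_\xi^2G>0$ for each wave used, and we compare two media $a,\tilde a$ that have the same axis and agree outside $\Omega$.

The *lens data* of a wave agree if each bicharacteristic segment of $G$ with ends outside $\Omega$ has the same endpoints in $T^*\mathbb R^3$, and the same duration, as one of $\tilde G$. They agree *near $p$* if this holds for segments over a neighbourhood of $p$. The level sets of a function $\rho$ are *strictly convex* if $d\rho\ne0$ and $H_G\rho=0\Rightarrow H_G^2\rho>0$ for each wave used.

### Previous results

The following results assume that $n^\perp$ is integrable.

* De Hoop, Uhlmann and Vasy [dHUV] recover $n,a_{55},a_{66}$ from the qSH wave, under convexity assumptions, when $n$ is neither normal nor tangent to the boundary. They recover $a_{11}$ from qP when the other parameters are known, and they raise the problem of recovering $a_{11},a_{33},E^2$ together.
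* Zou [Z1, Theorems 1.1–1.3] takes $n$ and $a_{55}$ as known. He recovers one parameter from one wave, or two from two waves, provided that the difference is supported in a set of sufficiently small width.
* Zou [Z2] removes the width assumption for **one** unknown parameter, locally and under a convex foliation. The extension to several parameters is stated there as an expectation.

The recent paper [ISS] treats planar elliptic media. I know of no earlier result for the present problem that recovers three parameters, or two without smallness.

### New results

Call a point *umbilic* if the map $\theta\mapsto\nabla_\theta n$ of $n^\perp$ to itself is a multiple of the identity there. Put $a_+=a_{11}$, $a_-=a_{55}$ and
$$\kappa_+=\frac{a_{33}-E^2/d_1}{a_{11}},\qquad \kappa_-=1+\frac{E^2}{d_1a_{55}},\qquad b_\pm=\tfrac12(\operatorname{div}n-n\cdot\nabla\log a_\pm).$$
The sign assumptions on layer curvature and parameter gradients in [Z1, §3.3] imply $b_\pm\neq0$. We consider three alternative conditions at a point $x$.

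**(A) Three or four parameters from one wave.** The point $x$ is not umbilic, or all points near $x$ are umbilic. In addition, one of the following holds:

* the wave is qP and $a_{55}$ is known;
* the wave is qP or qSV, $E^2(x)\ne0$, and all four parameters are unknown.

**(B) Three parameters from two waves, for layers of any shape.** Both waves are used, $a_{55}$ is known, and $n^\perp$ is integrable near $x$. At $x$ we have $b_-\ne0$, $E^2\ne0$ and $\kappa_+\ne\kappa_-$.

**(C) The cases of [Z1].** The parameter $a_{55}$ is known, $b_\pm(x)\ne0$ for the waves used, and one of the following holds:

* the wave is qP and only one parameter is unknown;
* the wave is qSV and the only unknown is $E^2$, or it is $a_{11}$ and $E^2(x)\ne0$;
* both waves are used, and either $a_{11}$ is known or $a_{33}$ is locally a known smooth function of $(x,a_{11},E^2)$.

**Theorem 1.** *Let $\partial\Omega$ be strictly convex at $p$, and let $n(p)$ not be normal to $\partial\Omega$. Assume (A), (B) or (C) at $p$. If the lens data agree near $p$, then $\tilde a=a$ near $p$.*

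**Theorem 2.** *Let $\rho\in C^\infty(\overline\Omega)$ have strictly convex level sets in $\Omega_0=\overline\Omega\cap\{\rho>c_0\}$. At each point of $\Omega_0$ where $d\rho\parallel n$, if there are any, assume that $V^2\rho>0$ for some vector field $V\perp n$. Assume that one of (A), (B), (C) holds throughout $\Omega_0$. If the lens data agree, then $\tilde a=a$ in $\Omega_0$.*

One may have $\Omega_0=\overline\Omega$. Condition (A) covers constant axes, radial axes, cylindrical layers, and every axis for which $n^\perp$ is a contact distribution. The last two inequalities in (B) hold whenever $E^2>0$ and $a_{33}\le a_{11}$. Condition (C) contains every choice of unknowns in [Z1, Theorems 1.1–1.3], since each functional relation there can be solved locally for $a_{33}$.

Theorem 2 replaces small width by a convex foliation, which [Z1] does not assume. We prove uniqueness only, not stability.

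**The condition on $n(p)$ cannot be dropped.** Take the unit ball with $n=x/|x|$ near the boundary, constant parameters, and $E^2=0$. Then $G_+=a_{11}A+a_{33}B$ and $G_-=a_{55}|\xi|^2$. Pull $G_+$ back by a radial diffeomorphism $r\mapsto h(r)$ that is close to the identity and equal to it for $r\ge1$. This gives $\tilde a_{11}=a_{11}r^2/h^2$ and $\tilde a_{33}=a_{33}/h'^2$, and it changes the local lens data of neither wave. Also, $G_+$ does not involve $a_{55}$ when $E^2=0$.

**Method.** Section 2 reduces the problem to its exact linearization, and the reduction tolerates any polynomial loss in the linear estimates. Unlike the pseudolinearization in [dHUV, Z1, Z2], the exact linearization retains rotational symmetry about $n$. The angular Fourier modes then give overdetermined differential systems, for which we prove Carleman estimates.

The use of exponential weights with convexity comes from [UV] and its semiclassical version [V]. Absorbing a quadratic remainder by interpolation follows an idea of [SU]. Convexifying the weight is classical [H, Ch. 28].

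## 2. Reduction to a linear problem

Let $K=\operatorname{supp}(\tilde a-a)$. For a wave $G$, let $S=\{G=1\}$ and $X=H_G$. We label points of $S$ by $(x,v)$, where $v=\partial_\xi G$.

Call $p\in K$ a *contact point* if there is a function $\phi$ near $p$ with these properties:

1. $\phi(p)=0$, $\phi\le0$ on $K$, $d\phi(p)\notin\mathbb Rn(p)$, and the level sets of $\phi$ are strictly convex.
2. Each ray tangent to $\{\phi=0\}$ at $p$ leaves $\overline\Omega$ in both directions without meeting $K$ again.

**Proposition 3.** *If the lens data agree for rays close to those in property 2, then none of (A), (B), (C) holds at a contact point.*

*Proof of the theorems.* In Theorem 1, if $p\in K$, a boundary defining function makes $p$ a contact point.

In Theorem 2, suppose that $c=\max_K\rho>c_0$, attained at $p_0$. Along a ray tangent to $\{\rho=c\}$ at $p_0$, the function $\rho$ increases in both directions. The ray leaves $\overline\Omega$, since $X^2e^{k\rho}>0$ over the compact set $\overline\Omega\cap\{\rho\ge c\}$ for large $k$. So $p_0$ is a contact point unless $d\rho(p_0)\parallel n$.

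In that case put $\phi_0=\rho-c-\epsilon|x-p_0|^2$ and $\phi=\phi_0+\delta V\phi_0$, with $0<\delta\ll\epsilon\ll1$. Let $p$ maximize $\phi$ on the part of $K$ in a small closed ball about $p_0$. Then $p\to p_0$ as $\delta\to0$. From $\phi(p)\ge\phi(p_0)=0\ge\phi_0(p)$ we get $V\phi_0(p)\ge0$. Hence $V\phi(p)\ge\delta V^2\phi_0(p)>0$, and $\phi-\phi(p)$ has property 1. Property 2 holds for short times by convexity, and afterwards by closeness to the rays through $p_0$. ∎

The rest of the paper proves Proposition 3 by contradiction. Replace $\phi$ by $\phi-\epsilon|x-p|^2$, and then by $\phi+\lambda\phi^2$. Now $\phi\le-c|x-p|^2$ on $K$ near $p$. The constant $\lambda$ is large and fixed. Sections 4 and 6 impose finitely many lower bounds on it, which do not depend on $\tilde a$.

Take coordinates $x=(x_1,y)$ centred at $p$, with $x_1=\phi$. Let $\mathcal C=\{v\in S_p:v\cdot d\phi=0\}$. For $\omega\in\mathbb S^1$, let $\gamma_{z,\omega}$ be the orbit of $X$ that starts over $z$ in the direction $(0,\omega)$. Along it, $\phi\ge\phi(z)+ct^2$ for small $t$. For functions $u$ on $S$ define
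$$\mathcal Iu(z,\omega)=\int\psi(t)\,e^{-\tau(\phi(\gamma_{z,\omega}(t))-\phi(z))}\,u(\gamma_{z,\omega}(t))\,dt,$$
where $\psi$ has small support and equals $1$ near $0$.

A family $u=u_\tau$ is *concentrated* if it is $O(\tau^{-\infty})$ in $C^\infty$ for $x$ outside any neighbourhood of $p$. For such $u$, we write $u\approx0$ at $v_0\in\mathcal C$ if $\mathcal Iu=O(\tau^{-\infty})$ in $C^\infty$ near the corresponding point $(p,\omega_0)$. This does not depend on $\psi$ or on the coordinates $y$. Integration by parts gives
$$X_\tau u\approx0\quad\text{for concentrated }u,\qquad X_\tau=X-\tau X\phi. \tag{1}$$

Let $\delta a$ be the difference of the independent unknown parameters, and let $G'$ be the gradient of $G$ with respect to them.

**Lemma 4.** *Along some sequence $\tau\to\infty$ there is a concentrated family $f=f_\tau(x)$, smooth and supported in a fixed small ball, such that $\sup|f|=1$ and $G'\cdot f\approx0$ on $\mathcal C$ for each wave used.*

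*Proof.* Extend $\gamma=\gamma_{z,\omega}$ until both ends are outside $\overline\Omega$, and let $\ell$ be its duration. Let $\tilde\gamma$ be the bicharacteristic of $\tilde G$ with the same ends. Gronwall's inequality gives
$$\|\gamma-\tilde\gamma\|_{C^1}\le C\sup_\gamma(|\delta a|+|\nabla\delta a|).$$
The action $\int\xi\,dx-\tilde G\,dt$ is stationary at $\tilde\gamma$. By Euler's identity it equals $\ell$ on $\tilde\gamma$ and $\ell-\int_\gamma(\tilde G-G)\,dt$ on $\gamma$. Therefore
$$J(z,\omega):=\int_\gamma G'\cdot\delta a\,dt=O\Big(\sup_\gamma(|\delta a|+|\nabla\delta a|)^2\Big). \tag{2}$$
For $z$ near $p$, only small times contribute to either side.

For $0\le t\le t_1$, with $t_1$ small, let $m(t)$ be the supremum of $|\delta a|$ over $\{x_1\ge-t\}$ near $p$. Then $m(t)=O(t^\infty)$, and $m(t)>0$ for $t>0$ because $p\in K$. On these half-spaces, $\delta a$ and $J$ are supported near $p$ and have bounded derivatives. The Landau–Kolmogorov inequality on a half-space gives $\sup|\partial^\alpha u|\le C_{\alpha,\epsilon}(\sup|u|)^{1-\epsilon}$ for these functions, uniformly in $t$. Applying it to $\delta a$, then using (2), then applying it to $J$, we get
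$$\sup_{z_1\ge-t}|\partial^\alpha J|\le C_\alpha m(t)^{3/2}. \tag{3}$$

Put $\mathcal M(\tau)=\sup_te^{-\tau t}m(t)$ and $h(\tau)=\tau^{-1}\log\mathcal M(\tau)$. Then $\mathcal M=O(\tau^{-\infty})$ and $h(\tau)\to0$. We claim that, along some sequence,
$$\mathcal M(2\tau/3)^{3/2}=O(\tau^{-\infty})\,\mathcal M(\tau). \tag{4}$$
Otherwise there is an $N$ such that $h(\tau)\le h(2\tau/3)+N\tau^{-1}\log\tau$ for all large $\tau$. Iterating this gives
$$0=\lim_jh\big((3/2)^j\tau\big)\le h(\tau)+C\tau^{-1}\log\tau.$$
Thus $\mathcal M(\tau)\ge\tau^{-C}$, a contradiction.

Set $f=\chi e^{\tau\phi}\delta a/\mathcal M(\tau)$, where $\chi$ is a cutoff equal to $1$ near $p$ and supported in $\{x_1>-t_1\}$. Since $h\to0$, this family is concentrated and has supremum $1$ for large $\tau$. Near $z=p$ we have $\mathcal I(G'\cdot f)=e^{\tau z_1}J/\mathcal M(\tau)$. This is $O(\tau^{-\infty})$ in $C^\infty$ by (3) and (4). ∎

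We shall show that $f=O(\tau^{-\infty})$, which contradicts $\sup|f|=1$.

## 3. A microlocal division lemma

We use the standard pseudodifferential calculus with large parameter $\tau$; see [Sh, §9] and [H, §§18.4–18.6]. The covariable is $\zeta=(\zeta_1,\eta)$, and orders are measured by $\Lambda=(|\zeta|^2+\tau^2)^{1/2}$. Operators are classical in $(\zeta,\tau)$ unless stated otherwise. The larger class $\Psi^j_{1/2}$ has symbols satisfying $|\partial_x^\alpha\partial_\zeta^\beta b|\le C\Lambda^{j-|\beta|/2}$. Norms are $L^2$ norms.

A family $u$ is *negligible* if $\|\Lambda^bu\|$ is bounded for every $b$. All families below are obtained by applying operators to $f$. They are therefore smooth and concentrated, and $\|\Lambda^{-b}u\|$ is bounded for some $b$. The wavefront set $WF(u)$ consists of the directions $q=(\zeta_0,\tau_0)$ over $p$, with $\tau_0\ge0$, at which $u$ is not microlocally negligible.

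**Convention.** Inequalities between norms hold for large $\tau$, up to an additive $O(\tau^{-\infty})$. The notation $\mathcal N_1=o(\mathcal N_2)$ means that $\mathcal N_1\le\epsilon\mathcal N_2$ in this sense for every $\epsilon>0$. If $WF(u)\subset\{q\}$, an operator of order $0$ acts on $u$ as multiplication by its symbol at $q$, up to $o(\|u\|)$.

Fix $q$ and put $\zeta^c=\zeta_0+i\tau_0\,d\phi(p)$. Let $v_0\in\mathcal C$ satisfy $v_0\cdot\zeta_0=0$. A row $c$ of smooth functions on $S$ is *independent at $(q,v_0)$* if no nontrivial constant combination of its entries, restricted to $S_p$, is divisible by $v\cdot\zeta^c$ as a formal power series at $v_0$.

**Lemma 5.**

*(a) Let $\zeta_0\notin\mathbb R\,d\phi(p)$. Suppose that $c\cdot g+c'\cdot h\approx0$ at $v_0$, where $g,h$ depend only on $x$, the rows $c,c'$ are smooth, and $c$ is independent at $(q,v_0)$. Then $g=\mathcal Bh$ microlocally at $q$, with $\mathcal B$ of order $0$. The symbol of $\mathcal B$ at $q$ can be chosen to depend only on $c,c',v_0,\zeta^c$.*

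*(b) Let $\zeta_0\in\mathbb R\,d\phi(p)$. If $c\cdot g\approx0$ and $c$ is independent at every $v_0\in\mathcal C$, then $q\notin WF(g)$.*

*Proof.* Write $\mathbf c=(c,c')$ and $\mathbf g=(g,h)$. Assume that $\mathbf g$ is bounded in $L^2$; in general the exponents below shift by a constant. In (a), $\omega$ stays near $\omega_0$. In (b), it ranges over $\mathbb S^1$.

*Step 1: coordinates.* Use coordinates $(x,t,\omega)$ on $S$, where $x$ is the base point of $\gamma_{z,\omega}(t)$. Then
$$X_\tau=\partial_t+\alpha\,\omega\cdot\partial_y+tP,\qquad P=W\cdot(\partial_x-\tau\,dx_1),\qquad x-z=t\alpha\,(0,\omega)+\tfrac12t^2W',$$
with $\alpha=\alpha(x,\omega)>0$. At $t=0$, both $W$ and $W'$ equal the acceleration $\ddot x$ modulo $(0,\omega)$, and $\ddot x_1>0$.

We may assume $\ddot x\cdot\zeta^c\ne0$. This is automatic if $\tau_0>0$ or $\eta_0=0$. Otherwise it is achieved by replacing $y$ with $y+k(\omega_0\cdot y)^2\eta_0$ for a suitable $k$. So $P$ has a microlocal parametrix $Q(t,\omega)$ near $q$ for small $t$.

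*Step 2: integration along rays.* Let $\Theta_\omega\in\Psi^0_{1/2}$ be a Fourier multiplier that cuts off to a small cone about $q$ and to $|\omega\cdot\eta|\le4\Lambda^{1/2}$. Take it equal to $1$ in a smaller cone where $|\omega\cdot\eta|\le3\Lambda^{1/2}$. For smooth $b(x,t,\omega)$, the operator $U_bu=\Theta_\omega\chi\,\mathcal I(bu)(\cdot,\omega)$ has right symbol
$$\Theta_\omega\int e^{i\Phi}\,b\,\psi(t)\chi(z)\Big|\det\frac{\partial z}{\partial x}\Big|\,dt,\qquad \Phi=t\alpha\,\omega\cdot\eta+\tfrac12t^2W'\cdot(\zeta+i\tau\,dx_1).$$
Here $\operatorname{Im}\Phi\ge0$, and $|\partial_t\Phi|\ge c\Lambda|t|$ for $|t|\ge C\Lambda^{-1/2}$.

On the region $|t|\sim2^j\Lambda^{-1/2}$, an $x$-derivative costs $4^j$ and a $\zeta$-derivative costs $2^j\Lambda^{-1/2}$, while each integration by parts in $t$ gains $4^{-j}$. Hence $U_b\in\Psi_{1/2}^{-1/2}$, with each seminorm bounded by finitely many derivatives of $b$.

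Rescale $t$ by $\Lambda^{-1/2}$. By the same bounds, the integral for $b=1$ is asymptotic to $\Lambda^{-1/2}$ times a nonzero Gaussian or Fresnel integral. So $U_1$ is elliptic where $\Theta_\omega=1$ and $x$ is near $p$.

Expanding in a Fourier series in $t$, we may also replace $b$ by a smooth $t$-dependent family of operators of order $j$. The result lies in $\Psi^{j-1/2}_{1/2}$.

*Step 3: division.* For a family of operators $\mathcal A(t,\omega)$, put
$$\mathcal A^\flat=(\mathcal A-\mathcal A|_{t=0})/t,\qquad \mathcal K\mathcal A=-(\partial_t+\alpha\,\omega\cdot\partial_y)(Q\mathcal A^\flat).$$
Microlocally near $q$ we have $\mathcal A=\mathcal A|_{t=0}+X_\tau Q\mathcal A^\flat+\mathcal K\mathcal A$. Iteration gives
$$\mathbf c=\mathcal R_N(\omega)+X_\tau\mathcal A_N+\mathcal K^N\mathbf c,\qquad \mathcal R_N=\sum_{j<N}(\mathcal K^j\mathbf c)|_{t=0}. \tag{5}$$
Here $\mathcal A_N$ has order $-1$, and $\mathcal K^j\mathbf c=\sum_{i\le j}(\omega\cdot\partial_y)^iC_{ij}$ with $C_{ij}(t,\omega)$ of order $-j$.

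Apply (5) to $\mathbf g$, and then apply $\Theta_\omega\chi\mathcal I$. The last term contributes an operator of order $-(N+1)/2$. Let $\varrho_N(\zeta,\omega)$ be the Fourier transform of $\mathcal R_N(\omega)\mathbf g$. By (1) and the ellipticity of $U_1$, the function $\Lambda^{N/2}\varrho_N$ is bounded in $L^2(d\zeta\,d\omega)$ on the part of a cone about $q$ where $|\omega\cdot\eta|\le2\Lambda^{1/2}$. This cone does not depend on $N$. Moreover, $\partial_\omega^N\varrho_N$ is bounded in $L^2$.

On an arc of length $\ell$, for $l<N$, Sobolev's inequality reads
$$\sup|\partial_\omega^l\varrho|\le C\big(\ell^{-l-1/2}\|\varrho\|_{L^2}+\ell^{N-l-1/2}\|\partial_\omega^N\varrho\|_{L^2}\big).$$
Taking $\ell=\Lambda^{-1/2}$, we find that
$$\Lambda^{(N-l-1)/2}\sup_{|\omega\cdot\eta|\le\Lambda^{1/2}}|\partial_\omega^l\varrho_N(\zeta,\omega)|\quad\text{is bounded in $L^2$ of the cone.} \tag{6}$$

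*Step 4: conclusion.* Let $r_N(\omega)$ be the principal symbol of $\mathcal R_N$ at $q$. By (5),
$$\mathbf c|_{S_p}=r_N(\omega)+(v\cdot\zeta^c)\,(\text{smooth})+O(|\omega\cdot\eta_0|^N).$$
The row $\partial_\omega^lr_N(\omega_0)$ is the same for all $N>l$. The common kernel of these rows, over all $l$, lies in the space $D$ of constant vectors $u$ for which $\mathbf c\cdot u$ is formally divisible by $v\cdot\zeta^c$ at $v_0$.

In case (a), let $\omega(\eta)$ be the unit vector near $\omega_0$ that is orthogonal to $\eta$. Differentiate the right symbol of $(\mathcal K^j\mathbf c)|_{t=0}$ $l$ times in $\omega$, and set $\omega=\omega(\eta)$. The result is classical of order $\min(0,l-j)$. Its asymptotic sum over $j$ defines an operator $\mathcal B_l$ with symbol $\partial_\omega^lr_N(\omega_0)$ at $q$. Since $N$ is arbitrary in (6), we have $q\notin WF(\mathcal B_l\mathbf g)$.

By the independence of $c$, the space $D$ lies in a graph $\{(Mu',u')\}$. Constant combinations of finitely many $\mathcal B_l$ therefore form a matrix with symbol $(I,-M)$ at $q$. Inverting its first block proves (a).

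In case (b), compactness gives a $k$ such that the column $(\partial_\omega^lr_N)_{l<k}$ is injective for every $\omega$. On $|\omega\cdot\eta|\le\Lambda^{1/2}$, the terms with $j\ge k$ contribute to $(\partial^l_\omega\mathcal R_N)_{l<k}$ only in order $-1/2$. So this column is elliptic there, in a cone independent of $N$.

By (6), $\Lambda^{(N-k)/2}\hat g$ is bounded in $L^2$ on the part of a smaller cone where $|\omega\cdot\eta|\le\frac12\Lambda^{1/2}$, uniformly in $\omega$. For each $\zeta$, the set of such $\omega$ has measure at least $c\Lambda^{-1/2}$. Integrating in $\omega$ proves (b), since $N$ is arbitrary. ∎

## 4. The wavefront set lies on the axis

**Lemma 6.** *Under (A), (B) or (C), the entries of $G'(p,\cdot)$ are linearly independent for one of the waves used.*

*Proof.* Suppose that $a_{55}$ is fixed and a variation $\delta G_+$ vanishes. Setting $B=0$ and $A=0$ gives $\delta a_{11}=\delta a_{33}=0$. Since $\partial G_\pm/\partial E^2=\mp AB/R$, also $\delta E^2=0$. This formula also handles the single unknown $E^2$ for qSV.

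If $E^2\neq0$, the quadratic form $R^2$ has discriminant $16E^2(E^2-d_1d_3)\neq0$, so $R$ is not a rational function. Then $\delta G_\pm=0$ forces $\delta(R^2)=0$. Hence $\delta d_1=\delta d_3=\delta E^2=0$, and then $\delta a_{55}=0$. ∎

We use this wave in Sections 4 and 6. Choose an orthonormal frame $e_1,e_2,n$ and put
$$Z_0=\tfrac12(e_1-ie_2),\qquad Z=Z_0-\tau Z_0\phi,\qquad\bar Z=\bar Z_0-\tau\bar Z_0\phi,\qquad T=n\cdot\nabla-\tau\,n\cdot\nabla\phi.$$
Below we divide $X$ and $G'\cdot f$ by the same positive function on $S$, and we insert that function as a weight in $\mathcal I$. This affects neither (1) nor Lemma 5.

**Lemma 7.** $WF(f)\subset\{(n(p),0),(-n(p),0)\}$.

*Proof.* On $S_p$, a nontrivial combination of the entries of $G'$ is a nonzero analytic function of $\varsigma=(v\cdot n)^2/(v\cdot v)\in[0,1]$. If it is divisible by $v\cdot\zeta^c$ at $v_0$, then $\varsigma$ is constant on the complex projective line $v\cdot\zeta^c=0$. The conic $(v\cdot n)^2=\varsigma_0\,v\cdot v$ contains a line only if $\varsigma_0=0$ or $\varsigma_0=1$. By Lemma 5, each $q\in WF(f)$ is therefore of one of two kinds.

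* $\zeta^c\in\mathbb Cn$. Since $d\phi\notin\mathbb Rn$, this gives $q=(\pm n,0)$.
* $\zeta^c\in\mathbb C(e_1\pm ie_2)$. Then $d\phi\perp n$, $v_0\parallel n$, and $\zeta_0=\pm\tau_0\,n\times d\phi$ with $\tau_0>0$.

In particular $WF(f)$ is finite. So, once we have derived equations microlocally at a point $q$, we may replace $f$ by its microlocal cutoff there and assume $WF(f)\subset\{q\}$.

We now exclude points of the second kind. Orient the frame so that the symbols of $Z$ and $T$ vanish at $q$. Then $\bar Z$ is elliptic at $q$; let $Q$ be its parametrix. Write $v=(v\cdot n)(n+wZ_0+\bar w\bar Z_0)$ and divide $X$ by $v\cdot n$. By (1), for smooth $c(x,w)$,
$$\bar w\,c\,h\approx-c\,(T+wZ)Qh-(Xc)\,Qh. \tag{7}$$
Here and below we omit terms with no wavefront set at $q$. These can be included in the vector $h$ of Lemma 5(a).

Expand the integrand as
$$\sum_{k\le k_0}|w|^{2k}F_k+|w|^{2k_0+2}\,\tilde c\cdot f.$$
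By Lemma 6 and analyticity, for large $k_0$ the vector $f$ is a smooth linear combination of $F_0,\dots,F_{k_0}$ near $p$.

Put $\nu=(\lambda\tau)^{1/2}$. Let $\|u\|_a$ be the sum of the norms of all words of length $a$ in $Z,T,\nu$ applied to $u$. Set
$$\mathcal N=\sum_{k\le k_0}\tau^{-k}\|F_k\|_{a+k}.$$
In the rest of this proof, $C$ is independent of $\lambda$. We use three facts.

* $\tau^{-1}\|u\|_{a+1}=o(\|u\|_a)$ and $\|Qu\|_a\le C\tau^{-1}\|u\|_a\le C\lambda^{-1}\tau^{-2}\|u\|_{a+2}$.
* $\|[Z,T]u\|_a\le C\lambda^{-1}\nu^2\|u\|_a$.
* $\nu\|u\|\le C\|Zu\|$ for large $\lambda$. Indeed, $\|Zu\|^2\ge([Z^*,Z]u,u)$, and the symbol of $[Z^*,Z]$ at $q$ is at least $(4\lambda|Z_0\phi|^2-C)\tau$.

Give the two terms on the right of (7) weights $1$ and $2$. Starting from a term with the factor $|w|^{2k}$, we can apply (7) until the total weight is at least $k$. We obtain $\sum_mw^mr_m+c'\cdot h\approx0$, where
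$$\sum_mw^mr_m=\sum_{k\le k_0}\big(-w(T+wZ)Q\big)^kF_k.$$
The vector $h$ collects the terms that used a step of weight $2$ or came from the Taylor remainder. The first fact gives $\|h\|_a\le C\lambda^{-1}\mathcal N$.

The function $v\cdot\zeta^c$ is a nonvanishing multiple of $\bar w$, so the powers $w^m$ are independent. Lemma 5(a) gives $\|r_m\|_a\le C\lambda^{-1}\mathcal N$.

In $r_m$ we may replace $Q$ by a nonzero constant times $\tau^{-1}$, with error $o(\mathcal N)$. Regard $Z,T$ for the moment as commuting variables. For $(Z,T)\in\mathbb C^2\setminus0$, the polynomials $(wT+w^2Z)^k$ in $w$ are linearly independent. So the maximal minors of their coefficient matrix vanish simultaneously only at $0$.

By Cramer's rule and the Nullstellensatz, for large $a$, each monomial of degree $a+k$ applied to $\tau^{-k}F_k$ is a combination of the $r_m$ with coefficients homogeneous of degree $a$. The second fact controls the reordering errors, and the third controls words containing $\nu$. Thus $\mathcal N\le C\lambda^{-1}\mathcal N$. For large $\lambda$ this gives $\mathcal N=O(\tau^{-\infty})$. Since $\tau_0>0$, it follows that $q\notin WF(f)$. ∎

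## 5. The equations on the axis

Fix $q=(\varepsilon n(p),0)$ with $\varepsilon=\pm1$. Write
$$v=|v'|(\theta+sn),\qquad \theta=e^{i\vartheta}Z_0+e^{-i\vartheta}\bar Z_0,$$
and divide $X$ by $|v'|$. Then
$$X_\tau=sT+Y+\Gamma_1\partial_s+\Gamma_2\partial_\vartheta,\qquad Y=e^{i\vartheta}Z+e^{-i\vartheta}\bar Z.$$
Put $\sigma_0=Z_0\cdot\nabla_{Z_0}n$ and $\varpi=\frac12n\cdot[e_1,e_2]$. A point is umbilic exactly when $\sigma_0=\varpi=0$ there.

**Lemma 8.** *The coefficients $\Gamma_j$ are trigonometric polynomials of degree at most $2$ in $\vartheta$. The map $(\vartheta,s)\mapsto(\vartheta+\pi,-s)$ sends $X$ to $-X$. For the wave $G_\pm$,*
$$\beta:=\Gamma_1|_{s=0}=\beta_0+\sigma e^{2i\vartheta}+\bar\sigma e^{-2i\vartheta},\qquad\beta_0=\kappa_\pm b_\pm,\quad\sigma=\kappa_\pm\sigma_0,\quad\kappa_\pm>0.$$

*Proof.* The symmetry is $\xi\mapsto-\xi$. Put $e_3=n$ and $\xi_j=\xi(e_j)$. Hamilton's equations are
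$$v'=2G_A\xi',\qquad v_3=2G_B\xi_3,\qquad\dot\xi_j=-e_jG+\sum_kv_k\,\xi([e_k,e_j]),$$
where $e_jG$ is taken at fixed $A,B$. On $S$, the quantities $|\xi'|,\xi_3,G_A,G_B,e_jG$ depend only on $(x,s)$.

It therefore suffices to bound the degrees of $\dot\xi_3$, $\xi_1\dot\xi_1+\xi_2\dot\xi_2$ and $\xi_1\dot\xi_2-\xi_2\dot\xi_1$. The only possibly cubic terms are $(\xi_2v_1-\xi_1v_2)\,\xi([e_1,e_2])$, which vanishes, and $(\xi'\cdot v')\,\xi([e_1,e_2])$, which has degree at most $1$.

Finally,
$$G_\pm=a_\pm(A+\kappa_\pm B)+O(B^2), \tag{8}$$
and convexity gives $\kappa_\pm>0$. At $s=0$ we have $\dot s=\kappa_\pm\dot\xi_3/|\xi'|$ and
$$\dot\xi_3=|v'||\xi'|\big(\theta\cdot\nabla_\theta n-\tfrac12n\cdot\nabla\log a_\pm\big).$$
This gives the formula for $\beta$. ∎

The integrand $F=G'\cdot f/|v'|$ is independent of $\vartheta$ and even in $s$. From now on, $F_k=c_k(x)\cdot f$ denotes its coefficient of $s^k$. For the wave of Lemma 6, choose an even $k_0$ such that $f$ is a smooth linear combination of $F_0,F_2,\dots,F_{k_0}$ near $p$.

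Let $Q$ now be a parametrix of $T$ at $q$, and put $c^\flat=(c-c|_{s=0})/s$. By (1),
$$c\,h\approx c|_{s=0}\,h-c^\flat\,YQh-(Xc^\flat)\,Qh. \tag{9}$$
Fix $N=k_0+5$ and write $F=\sum_{k\le2N}s^kF_k+s^{2N+2}\tilde c\cdot f$. Apply (9) $N$ times, each time setting aside the restricted term.

The terms set aside form a trigonometric polynomial $\sum_me^{im\vartheta}r_m$. The function $v\cdot\zeta^c$ is a nonvanishing multiple of $s$, so the functions $e^{im\vartheta}$ are independent. Lemma 5(a) gives
$$r_m=\sum(\text{operator of order }0)\,(\text{product of $N$ factors from }Q,\ ZQ,\ \bar ZQ)\,f. \tag{10}$$
We now cut off microlocally, so that $WF(f)\subset\{q\}$. It remains to prove that $f$ is negligible.

### Paths

To compute $r_m$, follow the monomials $e^{im\vartheta}s^k$ through (9). Then $r_m$ is a sum over paths of fewer than $N$ steps. Each path starts at some $(0,k)$, acts on $F_k$, and ends at $(m,0)$. By Lemma 8, the steps from a point $(m,k)$ with $k\ge1$ are as follows.

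* A *horizontal* step goes to $(m+1,k-1)$ and applies $-ZQ$, or goes to $(m-1,k-1)$ and applies $-\bar ZQ$.
* A *vertical* step goes to $(m+d,k+l)$, where $|d|\le2$, $l\ge-2$ and $d+l$ is even. It applies $Q$ and changes the smooth coefficient. If $l=-2$, the coefficient is multiplied by $-(k-1)$ times the $d$-th Fourier coefficient of $\beta$.

A path from $(0,k)$ with $i$ horizontal and $j$ vertical steps has $i+2j\ge k$. Up to the order of the factors, the paths with $i+2j=k$ contribute
$$Q^kH_k(Y,\beta T)F_k \tag{11}$$
to $\sum e^{im\vartheta}r_m$. Here $H_0=1$, $H_1(y,t)=y$ and $H_k=yH_{k-1}-(k-1)tH_{k-2}$. These are the Hermite polynomials. For even $k$,
$$H_k(y,t)=\prod_{j=1}^{k/2}(y^2-h_j^2t)$$
with distinct $h_j>0$.

### Norms

Let $L$ be a self-adjoint operator of order $1/2$ with principal symbol $|n\cdot\zeta|^{1/2}$ near $q$. The *letters* are $Z,\bar Z,\tau$ and, when we say so, $L$. Define
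$$\|u\|_{a,b}=\sum_{\text{words }\mathsf w\text{ of length }a}\|\Lambda^b\mathsf wu\|.$$
Each letter, viewed as an operator of order $1$, has symbol zero at $q$. Hence
$$\|u\|_{a-1,b}\le\tau^{-1}\|u\|_{a,b},\qquad\|u\|_{a+1,b-1}=o(\|u\|_{a,b}). \tag{12}$$

An operator has *type $(l,j)$* if it is a sum of products of at most $l$ letters and of other operators of total order at most $j$. Commuting with a letter does not raise the order. So an operator of type $(l,j)$ is bounded from $\|\cdot\|_{a+l,b+j}$ to $\|\cdot\|_{a,b}$.

Choose a constant $\vartheta$ with $\theta\phi(p)\ne0$. Taking the real part of $(Yu,u)$ gives
$$\tau\|u\|\lesssim\|Zu\|+\|\bar Zu\|. \tag{13}$$
So it always suffices to estimate words that do not contain $\tau$.

## 6. Proof under (A)

If $p$ is not umbilic, include $L$ among the letters. Otherwise $\sigma=\varpi=0$ near $p$, and we omit $L$. For even $M\le k_0$, put
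$$P_M^+=H_M(Z,\sigma T),\qquad P_M^-=H_M(\bar Z,\bar\sigma T),$$
with the factors in any fixed order.

**Lemma 9.** *Let $M\ge2$, $l\ge2M$ and $WF(g)\subset\{q\}$. Put $\mathcal P=\sum_\pm\|P_M^\pm g\|_{l-M,b}$. If $\lambda$ is large, then*
$$\|g\|_{l,b}\lesssim\mathcal P+\|g\|_{l-2,b+1},\qquad\|g\|_{l-1,b}\lesssim\tau^{-1/2}\mathcal P. \tag{14}$$

*Proof.* Commuting $\Lambda^b$ through $P^\pm_M$ costs $\|g\|_{l-1,b}$, which is absorbed in both inequalities. So we take $b=0$ and drop it from the notation.

Suppose first that $\sigma=\varpi=0$ near $p$. Then $P^+_M=Z^M$ and $P^-_M=\bar Z^M$, and the letters commute modulo shorter words. Each word of length $l$ in $Z,\bar Z$ contains one of them at least $M$ times. By (12) and (13), $\|g\|_l\lesssim\mathcal P$, which implies (14).

Now suppose that $p$ is not umbilic. Modulo operators of type $(1,0)$,
$$T=i\varepsilon L^2,\qquad[Z,\bar Z]=-\varepsilon\varpi L^2,\qquad[Z,L]=[\bar Z,L]=0.$$
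Define the vector
$$U=\big(L^{\,l-1-i-j}Z^i\bar Z^jg\big)_{0\le i,j<M}.$$
Consider a word of length $l$ in $Z,\bar Z,L$. If it contains $M$ copies of $Z$ or of $\bar Z$, move them to the right and substitute using $P_M^\pm$. Otherwise, put its letters in the order used in $U$. The further words of length $l$ that these operations create contain fewer letters $Z,\bar Z$.

By induction, the word applied to $g$ is a combination of the entries of $LU$, up to an error of norm $O(\mathcal E)$, where $\mathcal E=\mathcal P+\|g\|_{l-1}$. The coefficients are polynomials in $\sigma,\bar\sigma,\varpi$. The same reduction applies to words of length $l-1$. Therefore
$$\|g\|_l\lesssim\mathcal P+\|LU\|,\qquad\|g\|_{l-1}\lesssim\tau^{-1}\mathcal P+\|U\|, \tag{15}$$
and there are smooth matrices $M_1,M_2$, independent of $l$ and $\lambda$, with
$$ZU=M_1(x)LU+O(\mathcal E),\qquad\bar ZU=M_2(x)LU+O(\mathcal E). \tag{16}$$
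Every entry of $LU$ contains $L^2$, so (15) gives the first inequality of (14). The second follows from (15) once we prove
$$\tau^{1/2}\|U\|\lesssim\mathcal E. \tag{17}$$

*Case 1: $\varpi(p)\ne0$.* One of $[Z^*,Z]$ and $[\bar Z^*,\bar Z]$ equals $|\varpi|L^2$ modulo type $(1,0)$. Say it is the first. For any constant $c$, the commutator of $Z-cL$ with its adjoint gives
$$\|Lu\|^2\lesssim\|(Z-cL)u\|^2+\|u\|_1\|u\|.$$
Triangularize $M_1(p)$ and apply this to the components of $U$ in turn. Since $(M_1(x)-M_1(p))LU=o(\|LU\|)$, we get
$$\|LU\|^2\lesssim\mathcal E^2+\|g\|_l\|U\|.$$
Now (15) and $\|U\|\lesssim\tau^{-1/2}\|LU\|$ give $\|LU\|\lesssim\mathcal E$, and hence (17).

*Case 2: $\varpi(p)=0$ and $\sigma(p)\ne0$.* At $p$, the reduction above is commutative polynomial division. So $M_1(p)$ and $M_2(p)$ commute. Their joint eigenvalues are the $M^2$ distinct pairs $(z,w)$ with
$$H_M(z,i\varepsilon\sigma)=H_M(w,i\varepsilon\bar\sigma)=0.$$
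Here $z^2\in i\varepsilon\sigma\,\mathbb R_{>0}$ and $\bar w^2\in-i\varepsilon\sigma\,\mathbb R_{>0}$, so $z+\bar w\ne0$.

Consequently, for all but finitely many $\vartheta$, the numbers $e^{i\vartheta}z+e^{-i\vartheta}w$ are distinct and have nonzero real parts, and $\theta\phi(p)\ne0$. Fix such a $\vartheta$, and diagonalize $e^{i\vartheta}M_1+e^{-i\vartheta}M_2$ smoothly near $p$. By (16), it suffices to prove
$$\tau\|u\|^2\lesssim\|(Y-c(x)L)u\|^2\qquad\text{when }\operatorname{Re}c(p)\ne0. \tag{18}$$

Up to a bounded operator, $Y-cL=\mathsf S+\mathsf A$. Here $\mathsf S$ is the symmetric part of $-\tau\theta\phi-(\operatorname{Re}c)L$, and $\mathsf A$ is the skew part of $\theta-i(\operatorname{Im}c)L$. We have
$$[\mathsf S,\mathsf A]=\tau\,\theta^2\phi+[\theta,(\operatorname{Re}c)L]+O(\tau^{1/2}).$$
With $C$ independent of $\lambda$,
$$\|[\theta,(\operatorname{Re}c)L]u\|\le C\|Lu\|,\qquad\|Lu\|\le C(\|\mathsf Su\|+\tau\|u\|),\qquad\theta^2\phi(p)\ge2\lambda(\theta\phi(p))^2-C.$$
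For large $\lambda$ it follows that
$$\|(\mathsf S+\mathsf A)u\|^2\ge\|\mathsf Su\|^2+([\mathsf S,\mathsf A]u,u)\ge\tau\|u\|^2.$$
This proves (18). ∎

We now combine the modes. Put
$$\mathcal N_{a,b}=\sum_{k\le k_0,\ k\text{ even}}\|F_k\|_{a+k/2,\,b-k/2}.$$
By (12) and the choice of $k_0$, we have $\|f\|_{a+k_0/2,b-k_0/2}\lesssim\mathcal N_{a,b}$. Hence $\|F_k\|_{a+k/2,b-k/2}\lesssim\mathcal N_{a,b}$ for every even $k$. We claim that, for $a\ge2k_0$,
$$\|P_M^\pm F_M\|_{a-M/2,\,b-M/2}\lesssim\mathcal N_{a+1,b-1}+\mathcal N_{a-1,b}. \tag{19}$$

To prove this, we estimate the terms of $r_M$ in the norm $\|\cdot\|_{a-M/2,b+M/2}$. The mode $-M$ is symmetric. Consider a path from $(0,k)$ to $(M,0)$. Let it have $n_\pm$ horizontal steps that change $m$ by $\pm1$, $n_2$ vertical steps with $(d,l)=(2,-2)$, and $n_0$ other vertical steps.

The quantity $(m-k)/2$ increases by $1$, by $0$, by $2$, and by at most $1$ in the steps counted by $n_+,n_-,n_2,n_0$ respectively. Therefore
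$$J:=n_++n_-+2n_2+n_0\ge\tfrac12(M+k)+n_-.$$
The path has type $(J-n_0,-J)$. Indeed, $Q$ has type $(2,-2)$ if $L$ is a letter, and otherwise the paths with $n_2>0$ vanish. The path therefore contributes at most $C\mathcal N_{a-1,b}$ if $n_0\ge1$, and at most $C\mathcal N_{a+1,b-1}$ if $n_-\ge1$.

The remaining paths have $k=M$. As in (11), their sum is $Q^MP_M^+F_M$ plus an operator of type $(M-1,-M)$ applied to $F_M$. This error contributes at most $C\mathcal N_{a-1,b}$. Finally, the right side of (10) has type $(N,-N)$ and contributes at most $C\mathcal N_{a+1,b-1}$. This proves (19).

Insert (19) into the two inequalities (14), which are trivial for $M=0$, and sum over $M$. We obtain
$$\mathcal N_{a+1,b-1}\lesssim\mathcal N_{a+2,b-2}+\mathcal N_{a,b-1}+\mathcal N_{a-1,b},$$
$$\mathcal N_{a-1,b}\lesssim\tau^{-1/2}(\mathcal N_{a+1,b-1}+\mathcal N_{a-1,b}).$$
By (12), the first line gives $\mathcal N_{a+1,b-1}\lesssim\mathcal N_{a-1,b}$. The second then gives $\mathcal N_{a-1,b}=O(\tau^{-\infty})$ for every $b$. So $f$ is negligible.

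## 7. Proofs under (C) and (B)

At a non-umbilic point, Section 6 used only Lemma 6. So we may assume $\sigma_0(p)=\varpi(p)=0$.

Apart from the paths in (11) with $k=0,2$, every path has either two steps that are not both horizontal, or at least three steps. Multiplying (10) by $T^2$, we obtain for each wave, in each Fourier mode,
$$T^2F_0+(Y^2-\beta T)F_2=\big(\text{type }(1,0)+\text{type }(3,-1)\big)f. \tag{20}$$
These types do not require the letter $L$.

Regard $f$ as a variation of the parameters. By (8), $F_0^+$ is a nonzero multiple of $\delta a_{11}$. Modulo $F_0^+$, the coefficient $F_2^+$ is a nonzero multiple of $\delta(a_{33}-E^2/d_1)$. Since $a_{55}$ is known, $F_0^-=0$, and $F_2^-$ is a nonzero multiple of $\delta(E^2/d_1)$.

### Condition (C)

Include $L$ among the letters. Mode $0$ of (20) gives $\|F_0\|_{4,b}=o(\|f\|_{4,b})$.

If $F_0$ vanishes identically, the modes $\pm2$ and $0$ show that
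$$Z^2F_2,\qquad\bar Z^2F_2,\qquad(2Z\bar Z-i\varepsilon\beta_0L^2)F_2$$
are $o(\|f\|_{4,b})$ in the norm $\|\cdot\|_{2,b}$. Since $\beta_0(p)\ne0$, the ideal generated by these three quadratics contains every monomial of degree $4$ in $Z,\bar Z,L$. Since $\varpi(p)=0$, reordering the letters costs $o(\|f\|_{4,b})$. Hence $\|F_2\|_{4,b}=o(\|f\|_{4,b})$.

In each case of (C), the coefficients just estimated determine $f$:

* for one unknown, the coefficient is $F_0^+$, $F_2^+$ or $F_2^-$;
* for two unknowns with $a_{11}$ known, they are $F_2^+$ and $F_2^-$;
* when $a_{33}$ is a function of the other two, they are $F_0^+$ and $F_2^-$.

Thus $\|f\|_{4,b}=o(\|f\|_{4,b})$ for every $b$, and $f$ is negligible.

### Condition (B)

Omit $L$. Use coordinates in which the layers are $\{x_3=\text{const}\}$, and define the Fourier multipliers
$$\mu=(\zeta_1^2+\zeta_2^2+\tau^2)^{1/2},\qquad\Delta=\mu^2+\Lambda.$$
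We use the calculus of the metric $|dx|^2+\mu^{-2}|d\zeta|^2$ [H, §18.5]. An operator of type $(l,j)$ has a symbol of weight $\mu^l\Lambda^j$, and commutators gain a factor $\mu^{-1}\le\tau^{-1}$.

The pair $(Z^j,\bar Z^j)$ is elliptic of weight $\mu^j$ near $p$, because $d\phi\notin\mathbb Rn$. Both $\mu/\Lambda$ and $\sigma_0$ act as $o(1)$ on our families, in all the weighted norms below.

Fix $b$, and let $\|u\|$ now mean $\|\Lambda^bu\|_{L^2}$. Put
$$h=F_2^-,\qquad g=F_4^-,\qquad\mathcal N=\|\mu^2h\|+\|\mu^2\Delta\Lambda^{-2}f\|.$$
We shall prove $\mathcal N=o(\mathcal N)$. Each equation below that involves $Z$ has a counterpart with $\bar Z$ and $\bar\sigma_0$, which comes from the opposite Fourier mode.

We have
$$\frac{\partial G_-}{\partial a_{33}}=-\frac{E^2B^2}{d_1^2A}+O(B^3),$$
and $E^2(p)\ne0$. So $(F_0^+,h,g)$ are linear coordinates for $f$, as are $(F_0^+,h,F_2^+)$. Thus $F_2^+=cg+c'h+c''F_0^+$ with $c(p)\neq0$.

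*The qP wave.* By mode $0$ of (20), $F_0^+$ is an operator of weight $\Delta\Lambda^{-2}$ applied to $f$. Mode $2$ gives $(Z^2-\kappa_+\sigma_0T)QF_2^+=o(\mathcal N)$. The contributions of $h$ and $F_0^+$ to the left side are $o(\mathcal N)$, because $\Delta/\Lambda\le2\mu^2/\tau$. Therefore
$$(Z^2-\kappa_+\sigma_0T)Qg=o(\mathcal N). \tag{21}$$
In particular $\sigma_0g=O(\mathcal N)$, so $\sigma_0^2g$ and $|\sigma_0|^2g$ are $o(\mathcal N)$.

*The qSV wave.* After multiplication by $T^2$, a path with $i$ horizontal and $j$ vertical steps has weight $\mu^i\Lambda^{2-i-j}$. This is $o(\mu^2)$ if $i+2j\ge3$, and $o(\mu^2\Delta\Lambda^{-2})$ if $i+2j\ge5$. So (10) and (11) give, in each mode,
$$(Y^2-\beta T)h+Q^2(Y^4-6\beta TY^2+3\beta^2T^2)g=o(\mathcal N). \tag{22}$$
The terms in which $\sigma Q$ or $\bar\sigma Q$ multiplies two letters applied to $g$ are $o(\mathcal N)$. So are the terms quadratic in $\sigma,\bar\sigma$. The modes $\pm4$ therefore give
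$$\|\mu^4\Lambda^{-2}g\|=o(\mathcal N). \tag{23}$$

Put $u=h-3\beta_0Qg$, where $\beta_0=\kappa_-b_-$ is nonzero at $p$. Mode $0$ of (22) gives $\beta_0Tu=O(\mathcal N)$. Hence $\|\Delta u\|=O(\mathcal N)$ and $\sigma_0Tu=o(\mathcal N)$. Mode $2$ now reads
$$Z^2u-3\beta_0(Z^2-\kappa_-\sigma_0T)Qg=o(\mathcal N). \tag{24}$$

Apply $\mu^2/\Delta$ to (24). By (23) and $\sigma_0(p)=0$, the terms containing $g$ become $o(\mathcal N)$. Thus $\|\mu^4\Delta^{-1}u\|=o(\mathcal N)$, and
$$\|\mu^2u\|\le\|\mu^4\Delta^{-1}u\|^{1/2}\|\Delta u\|^{1/2}=o(\mathcal N).$$
So (24) reduces to
$$(Z^2-\kappa_-\sigma_0T)Qg=o(\mathcal N).$$

Since $\kappa_+\ne\kappa_-$, comparison with (21) gives $Z^2Qg=o(\mathcal N)$, and likewise $\bar Z^2Qg=o(\mathcal N)$. Hence $\|\mu^2\Lambda^{-1}g\|=o(\mathcal N)$, and then $\|\mu^2h\|=o(\mathcal N)$. Together with (23) and the bound for $F_0^+$, this shows that $\mu^2\Delta\Lambda^{-2}(F_0^+,h,g)=o(\mathcal N)$. Thus $\mathcal N=o(\mathcal N)$ for every $b$, and $f$ is negligible.

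In all cases, neither $(n,0)$ nor $(-n,0)$ lies in the wavefront set of the family from Lemma 4. By Lemma 7 that family is negligible, which contradicts $\sup|f|=1$. This proves Proposition 3, and with it Theorems 1 and 2. ∎

## References

[dHUV] M. V. de Hoop, G. Uhlmann, A. Vasy, *Recovery of material parameters in transversely isotropic media*, Arch. Ration. Mech. Anal. 235 (2020); arXiv:1902.09394.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III, IV*, Springer, 1985.

[ISS] J. Ilmavirta, T. Saksala, H. Schlüter, *Travel time tomography for elliptically anisotropic elastic planar media*, arXiv:2610.13747.

[Sh] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.

[SU] P. Stefanov, G. Uhlmann, *Linearizing non-linear inverse problems and an application to inverse backscattering*, J. Funct. Anal. 256 (2009).

[UV] G. Uhlmann, A. Vasy, *The inverse problem for the local geodesic ray transform*, Invent. Math. 205 (2016).

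[V] A. Vasy, *A semiclassical approach to geometric X-ray transforms in the presence of convexity*, arXiv preprint, 2020.

[Z1] Y. Zou, *Partial global recovery in the elastic travel time tomography problem for transversely isotropic media*, Ann. Inst. Fourier 74 (2024), 2077–2139; arXiv:1910.01052.

[Z2] Y. Zou, *Microlocal methods for the elastic travel time tomography problem for transversely isotropic media*, arXiv:2112.14455.
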